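\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amsfonts}
\def\C{{\mathbf{C}}}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}
\def\Log{\mathop{\mathrm{Log}}}
\title{Elementary proofs of Eremenko's theorems on exceptional values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Julia \cite{Julia} considered in 1926 the set $P$ of parameters $w$ for
which a given entire function $f(z,w)$ has no zeros in $z$. He showed that
any discrete set arises in this way, and asked whether a set $P\neq\C$ can
have the cardinality of the continuum. By the work of Lelong \cite{Lelong}
and Tsuji \cite{Tsuji}, such a set always has logarithmic capacity zero.
Later Nishino \cite{Nishino} took up a companion problem: if each of the
functions $f(\cdot,w)$ omits a value $a(w)$, how does this value vary
with $w$?

Both problems were treated by Eremenko \cite{E}. He proved that, when the
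parameter ranges over a disc, all compact sets of capacity zero occur as
$P$ (Theorem~1 below), and that $a$ is always holomorphic apart from poles
(Theorem~2). The second result is the deeper one. It is obtained in
\cite{E} by showing that the graph of $a$ is pluripolar and applying
Shcherbina's theorem \cite{Shch} that a continuous function with
pluripolar graph is holomorphic. The proof of that theorem uses, in turn,
Josefson's theorem, the description of polynomial hulls by plurisubharmonic
functions, Browder's theorem on the cohomology of these hulls, and
Alexander duality. We know of no other earlier proof of Theorem~2.

Here we give simpler proofs of both theorems. For Theorem~2, all the tools
just listed are replaced by the Cauchy--Green formula, applied to one
explicit function, and the mean value inequality for subharmonic
functions. For Theorem~1, we keep Eremenko's plan, which is to embed the
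zero set by means of a universal covering and solve a Cousin problem. But
an explicit series takes the place of the Evans potential, the study of
radial limits, and Fatou's theorem on zero sets in the disc algebra. The
two proofs are independent of each other.

We start from a classical fact, a form of the expression for Green's
function as a Blaschke product (compare \cite{Pom}). Recall that a
relatively closed set of capacity zero in a region has connected, dense
complement, and that bounded harmonic functions extend across it
\cite[Sect.~3.6]{Ransford}.
\vspace{.1in}

\noindent
{\bf Proposition 1.} {\em Suppose that $P$ is a non-empty, relatively
closed subset of the unit disc $D$, of capacity zero, and $0\notin P$.
Then a universal covering $\phi:D\to D\backslash P$ is an infinite
Blaschke product, up to a constant factor of modulus one.}
\vspace{.1in}

{\em Proof.} Form the Blaschke product $B$ with the same zeros as $\phi$,
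so that $|\phi|\leq|B|\leq 1$. The number $|B(\zeta)|$ is the product of
the pseudo-hyperbolic distances from $\zeta$ to the points of
$\phi^{-1}(0)$, and hence is unchanged by covering transformations.
Therefore $\log|B/\phi|=u\circ\phi$, where $u$ is harmonic in
$D\backslash P$ and
$$0\leq u(w)\leq-\log|w|.$$
As $u$ is also harmonic at $0$, it is bounded. So it extends harmonically
to $D$, and it tends to zero on $\partial D$. Thus $u=0$, and $\phi/B$ is
a constant of modulus one. The product is infinite, since a non-constant
finite Blaschke product maps $D$ onto $D$.
\hfill$\Box$
\vspace{.1in}

In \cite{E} the set $P$ in the next theorem is compact. Our argument needs
only that it is closed in $D$.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Given a relatively closed set $P$ of capacity zero
in the unit disc $D$, one can find $f$ holomorphic in $\C\times D$ such
that $f(\cdot,w)$ is zero-free when $w\in P$, and has infinitely many
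zeros when $w\in D\backslash P$.}
\vspace{.1in}

{\em Proof.} If $P$ is empty, take $f=\sin z$. Otherwise we arrange that
$0\notin P$ by an automorphism of $D$, and take $\phi$ from Proposition~1.
The tails of a convergent product tend to $1$, so we can choose tails
$B_1,B_2,\ldots$ of $\phi$ with $|1-B_n(\zeta)|\leq 2^{-n}$ for
$|\zeta|\leq 1-1/n$. Then
$$h=\sum_{n=1}^\infty(1-B_n)$$
is holomorphic in $D$, and every term has non-negative real part.
(Combining remote tails of Blaschke products is a familiar device; compare
\cite{Axler}.)

Suppose that $|\zeta_k|\to1$ and $|\phi(\zeta_k)|\leq r<1$. Since
$\phi/B_n$ is a finite Blaschke product,
$\limsup_k|B_n(\zeta_k)|\leq r$ for each $n$. Hence
$\liminf_k\Re h(\zeta_k)\geq N(1-r)$ for every $N$, so
$h(\zeta_k)\to\infty$. This says that the map
$$(h,\phi):D\to\C\times D$$
is proper. As $\phi$ is locally injective, the image $Q$ of this map is
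locally a finite union of graphs $z=h(\psi(w))$, where the $\psi$ are
branches of $\phi^{-1}$. So $Q$ is a closed analytic curve in
$\C\times D$. In this convex domain every second Cousin problem has a
solution \cite[Ch.~V]{Horm}, and therefore $Q$ is the zero set of a
holomorphic function $f$.

The zeros of $f(\cdot,w)$ are the values of $h$ on $\phi^{-1}(w)$. For
$w\in P$ there are none. For $w\notin P$ the fiber $\phi^{-1}(w)$ is
infinite, like $\phi^{-1}(0)$, and $h$ tends to infinity along it, so
there are infinitely many.
\hfill$\Box$
\vspace{.1in}

We turn to the second problem. From now on we make the following
assumption:
\begin{itemize}
\item[($*$)] {\em $D$ is a region in $\C$, the function $f$ is holomorphic
in $\C\times D$, and for each $w\in D$ the entire function $f(\cdot,w)$ is
non-constant and omits a value $a(w)\in\C$.}
\end{itemize}
No regularity of $a$ is assumed. In fact $a$ need not be continuous.
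\vspace{.1in}

\noindent
{\bf Example.} (Nishino) The entire function
$f(z,w)=(\exp(we^z)-1)/w$ satisfies ($*$) with $a(0)=0$ and $a(w)=-1/w$
for $w\neq0$.
\vspace{.1in}

However, the graph of $a$ is closed, as was observed in \cite{E}.
\vspace{.1in}

\noindent
{\bf Proposition 2.} {\em If $w_k\to w_0\in D$ and $a(w_k)\to c\in\C$,
then $c=a(w_0)$. Consequently, the sets $\{w:|a(w)|\leq t\}$ are closed in
$D$, and $a$ is continuous on any open set where it is bounded.}
\vspace{.1in}

{\em Proof.} The zero-free functions $f(\cdot,w_k)-a(w_k)$ converge
locally uniformly to the non-constant function $f(\cdot,w_0)-c$. By
Hurwitz's theorem $f(\cdot,w_0)$ omits $c$, and by Picard's theorem
$c=a(w_0)$.
\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Under the assumption $(*)$, the function $a$ is
holomorphic outside a set $E$ which has no accumulation points in $D$, and
it tends to infinity at each point of $E$.}
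\vspace{.1in}

We shall use two classical results. The first is Rad\'o's theorem
\cite[Thm.~3.6.5]{Ransford}.
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em A continuous function in a plane region which is
holomorphic outside its zero set is holomorphic in the whole region.}
\vspace{.1in}

The second goes back to Hartogs \cite{Hartogs}, and we include its proof.
\vspace{.1in}

\noindent
{\bf Lemma.} {\em Let $H(z,\zeta)$ be holomorphic for $|z|<\rho$ and
$\zeta$ in a region $\Omega\subset\C$. Let $S$ be the set of $\zeta$ for
which $H(\cdot,\zeta)$ extends to an entire function. If $S$ has an
interior point, then $S=\Omega$.}
\vspace{.1in}

{\em Proof.} Write $H=\sum c_n(\zeta)z^n$. The functions
$v_n=n^{-1}\log|c_n|$ are subharmonic or identically $-\infty$, and by
Cauchy's inequalities they are locally uniformly bounded from above. The
set $S$ consists of the points where $v_n\to-\infty$. If a closed disc in
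$\Omega$ meets the interior of $S$, then the area means of $v_n$ over this
disc tend to $-\infty$ by Fatou's lemma, so its center lies in $S$. It
follows that the interior of $S$ is closed in $\Omega$.
\hfill$\Box$
\vspace{.1in}

The next proposition is the place where \cite{E} needs Shcherbina's
theorem. As in \cite{Shch}, we first show that $\Re a$ and $\Im a$ are
harmonic, but by a different method. The idea of deriving holomorphy from
a maximum principle is due to Rudin \cite{Rudin}.
\vspace{.1in}

\noindent
{\bf Proposition 3.} {\em If $(*)$ holds and $a$ is continuous, then $a$
is holomorphic.}
\vspace{.1in}

{\em Proof.} It suffices to show that $\Re a$ is subharmonic. Indeed,
applying this to $\pm f$ and $\pm if$, we find that $a$ is harmonic. Since
$e^wf$ omits $e^wa$, the function $e^wa$ is harmonic too, and so
$0=(e^wa)_{w\bar w}=e^wa_{\bar w}$.

Take any point of $D$ as the origin of the $w$-plane. By Liouville's
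theorem, $\Re f(z,0)<\Re a(0)$ for some $z$, which we take as the origin
of the $z$-plane. Then for some $\rho>0$
\begin{equation}\label{left}
\Re f(z,w)<\Re a(w)\quad\mbox{for}\quad |z|\leq\rho,\ |w|\leq\rho .
\end{equation}
Fix $0<r\leq\rho$, put $\Delta=\{w:|w|\leq r\}$, and for continuous
$\varphi$ on $\Delta$ let
$$L[\varphi]=\varphi(0)-\frac{1}{2\pi}\int_0^{2\pi}
\varphi(re^{i\theta})\,d\theta .$$
We have to prove that $L[\Re a]\leq0$, so suppose that $L[\Re a]>0$.
Approximating $\Re a$ on $\partial\Delta$ by the real part of a
polynomial, and adjusting the constant term, we obtain a polynomial $p$
with $p(0)=a(0)$ and $\Re p>\Re a$ on $\partial\Delta$. Subtract $p(w)$
from both $f$ and $a$; this preserves ($*$) and (\ref{left}). Now
$a(0)=0$, and by (\ref{left}) and compactness there is $\epsilon>0$ such
that
\begin{equation}\label{eps}
\Re a(w)<-\epsilon\quad(w\in\partial\Delta),\qquad
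\Re f(z,0)<-\epsilon\quad(|z|\leq\rho).
\end{equation}

For $\Re x<\Re s<\Re b$ we define, using the principal branch of the
logarithm,
$$K(x,s,b)=\frac{\Log(s-x)-\Log(b-s)}{b-x},\quad\mbox{so that}\quad
\frac{\partial K}{\partial s}=\frac{1}{(s-x)(b-s)}.$$
The point of this choice is that the denominator $b-x$ disappears from
the derivative, but reappears in the increment of $K$ when $b$ goes around
$s$. Let $M=\max_\Delta\Re a\geq0$, and put
$$J(z,b)=L\bigl[K(f(z,\cdot),a(\cdot),b)\bigr],\qquad
|z|<\rho,\quad\Re b>M .$$

We claim that {\em $J(\cdot,b)$ extends to an entire function}. Fix $b$
and $R>\rho$. By compactness, we can choose a smooth function $\alpha$ so
close to $a$ that, for all $w\in\Delta$ and all $s$ on the segment
$[\alpha(w),a(w)]$,
$$\Re f(z,w)<\Re s<\Re b\quad(|z|\leq\rho),\qquad
f(z,w)\neq s\quad(|z|\leq R).$$
The last condition can be met because $a(w)$ is omitted. Writing $f$ for
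$f(z,w)$, we have for $|z|<\rho$
$$K(f,a,b)=K(f,\alpha,b)+\int_\alpha^a\frac{ds}{(s-f)(b-s)},$$
where the integral is taken along the segment. To the first term, which is
smooth in $w$, we apply the Cauchy--Green formula
$$L[\varphi]=-\frac1\pi\iint_\Delta\varphi_{\bar w}\,\frac{dA(w)}{w},$$
where $dA$ is the area element. Since $f$ is holomorphic in $w$, this
gives
$$J(z,b)=-\frac1\pi\iint_\Delta
\frac{\alpha_{\bar w}}{(\alpha-f)(b-\alpha)}\,\frac{dA(w)}{w}
+L\left[\int_\alpha^a\frac{ds}{(s-f)(b-s)}\right].$$
Both terms on the right are holomorphic for $|z|<R$. As $R$ is arbitrary,
the claim follows.

Now we move $b$ around $a(0)=0$. By the definition of $L$,
$$J(z,b)=\frac{\Log(-f(z,0))-\Log b}{b-f(z,0)}-\Psi(z,b),$$
where $\Psi(z,b)$ is the mean of $K(f(z,w),a(w),b)$ over
$w\in\partial\Delta$. In view of (\ref{left}) and (\ref{eps}), $\Psi$ is
holomorphic for $|z|<\rho$ and $\Re b>-\epsilon$, and $b-f(z,0)\neq0$
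there. Hence
$$H(z,\zeta)=\frac{\Log(-f(z,0))-\zeta}{e^\zeta-f(z,0)}-\Psi(z,e^\zeta)$$
is holomorphic for $|z|<\rho$ and $\zeta$ in
$\Omega=\{\zeta:\Re e^\zeta>-\epsilon\}$. This set is connected: it
contains the half-plane $\Re\zeta<\log\epsilon$, and together with any
point it contains the horizontal ray to the left of that point.

On the open set where $|\Im\zeta|<\pi/2$ and $\Re e^\zeta>M$ we have
$H(z,\zeta)=J(z,e^\zeta)$. By the claim and the Lemma, $H(\cdot,\zeta)$
extends to an entire function for every $\zeta\in\Omega$. Then so does
$$H(z,\zeta)-H(z,\zeta+2\pi i)=\frac{2\pi i}{e^\zeta-f(z,0)}.$$
Thus the non-constant entire function $f(\cdot,0)$ omits $e^\zeta$ for all
$\zeta\in\Omega$, and in particular it omits the right half-plane. This
contradicts Liouville's theorem.
\hfill$\Box$
\vspace{.1in}

It remains to dispense with continuity. Like \cite{E}, we do this with the
theorems of Baire and Rad\'o; one application of each is enough.
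\vspace{.1in}

{\em Proof of Theorem 2.} Call a point of $D$ {\em regular} if $a$ is
holomorphic in a punctured neighborhood of this point and has a limit
there, finite or infinite. If the limit is finite, then by Proposition~2
it equals the value of $a$, and $a$ is holomorphic at the point. So we
only have to show that all points are regular; then $E$ is the set of
points where the limit is infinite.

The set $F$ of points which are not regular is closed in $D$. Suppose that
it is not empty. It is covered by the closed sets $\{|a|\leq n\}$,
$n=1,2,\ldots$, so Baire's theorem gives an integer $n$ and a disc
$U\subset D$, centered at a point $w_0\in F$, such that $|a|\leq n$ on
$F\cap U$. By Proposition~2 we can shrink $U$ so that $|a|$ takes no
values in $[n+1,n+2]$ on $U$. The set
$$V=\{w\in U:|a(w)|>n+2\}$$
is open and consists of regular points, while $|a|<n+1$ on
$U\backslash V$.

If $V$ is empty, then $a$ is bounded in $U$. By Propositions 2 and 3 it is
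holomorphic there, contrary to $w_0\in F$.

If $V$ is not empty, put
$$g(w)=\lim_{t\to w}\frac{1}{a(t)}\quad\mbox{for } w\in V,\qquad
g(w)=0\quad\mbox{for } w\in U\backslash V.$$
In $V$ this function is holomorphic, and equals $1/a$ except at isolated
points, where it is zero. If points $w_k\in V$ tend to a point of
$U\backslash V$, then $a(w_k)\to\infty$ by Proposition~2, so
$g(w_k)\to0$. Thus $g$ is continuous in $U$, and by Theorem~A it is
holomorphic in $U$. It is not identically zero, so its zeros are isolated,
and away from them $a=1/g$. Hence $w_0$ is regular, which is again a
contradiction.
\hfill$\Box$

\end{document}
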